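\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OM}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\koba}{\mathsf{k}}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\lk}{(\lambda,\kappa)}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Criteria for visibility]{Necessary and sufficient conditions for visibility with respect to the Kobayashi distance}
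\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the Extended Visibility Lemma of Chandel--Maitra--Sarkar by a condition that is necessary and sufficient for an arbitrary bounded domain in $\C^d$ to have the visibility property. For convex domains this condition is purely Euclidean. As an application, we find the exact boundary regularity under which $\C$-strict convexity implies visibility. Next, we characterize geodesic visibility for all bounded convex domains in $\C^2$, without any boundary regularity, by an integral condition along complex lines. Finally, we settle the question whether weak visibility implies visibility. It does for convex domains in $\C^2$ with $\smoo^{1,\alpha}$ boundary. It does not for some strictly convex $\smoo^1$ domains in $\C^2$, nor for some $\smoo^\infty$ convex domains in $\C^3$.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

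Visibility expresses the tendency of Kobayashi geodesics to bend away from the boundary of a domain. It was introduced in this setting by Bharali--Zimmer \cite{BZ1}, and it underlies many extension theorems and Wolff--Denjoy theorems. This article is about deciding which domains possess it.

Throughout, $\OM\subset\C^d$ is a bounded domain with Kobayashi distance $\koba_\OM$ and Kobayashi--Royden metric $\kappa_\OM$. We write $\delta_\OM$ for the Euclidean distance to $\bdy\OM$; the symbols $\dist$ and $\diam$ are also Euclidean. We fix $o\in\OM$ and put $h(z):=\koba_\OM(o,z)$. Curves are absolutely continuous. The \emph{speed} of a curve $\gamma$ is $\kappa_\OM(\gamma;\gamma')$, and bounds on it are meant almost everywhere.

\begin{definition}
Let $\lambda\ge1$ and $\kappa>0$. A \emph{$\lk$-almost-geodesic} is a curve $\sigma:[a,b]\to\OM$ of speed at most $\lambda$ such that $\koba_\OM(\sigma(s),\sigma(t))\ge|s-t|/\lambda-\kappa$ for all $s,t$. We call $\OM$ a \emph{$\lk$-visibility domain} if $\diam\sigma_n\to0$ for every sequence of $\lk$-almost-geodesics that eventually avoids each compact subset of $\OM$. It is a \emph{visibility domain} if this holds for all $\lambda$ and $\kappa$, and a \emph{weak visibility domain} if it holds for $\lambda=1$ and all $\kappa$.
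\end{definition}

Since $\overline\OM$ is compact, this agrees with \cite[Definition~1.1]{CMS}. For complete domains, weak visibility is equivalent to the geodesic visibility of Bracci--Nikolov--Thomas \cite{BNT}.

For an open set $U$, let $\mathfrak M_U(r)$ be the supremum of $1/\kappa_\OM(z;v)$ over $z\in\OM\cap U$ with $\delta_\OM(z)\le r$ and unit vectors $v$. Let us call $p\in\bdy\OM$ \emph{tame} if there are a neighbourhood $U$ of $p$ and a strictly increasing $\smoo^1$ function $f:(0,\infty)\to\R$, tending to $\infty$, such that
\[
h\le f(1/\delta_\OM)\ \text{on }\OM\cap U,\qquad \lim_{r\to0}\mathfrak M_U(r)=0,\qquad \int_0\frac{\mathfrak M_U(r)}{r^2}f'\Big(\frac1r\Big)\,dr<\infty .
\]
The Extended Visibility Lemma \cite[Theorem~1.3]{CMS}, which builds on \cite{BZ1,BM}, says that $\OM$ is a visibility domain if all boundary points outside a certain kind of closed, totally disconnected set are tame. Arbitrary totally disconnected exceptional sets were later allowed in \cite{BZ2,CGMS}, which also treat unbounded domains. These conditions are not necessary. Our first result gives one that is.

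\begin{definition}
Let $L\ge1$. A curve $\gamma:[0,T]\to\OM$ is \emph{$L$-escaping} if its speed is at most $L$ and $h(\gamma(t))\ge t$ for all $t$. A compact set $\Gamma\subset\bdy\OM$ is a \emph{trace} if, for some fixed $L$, it is a Hausdorff limit of $L$-escaping curves.
\end{definition}

\begin{theorem}\label{T:main}
For every bounded domain $\OM\subset\C^d$, the following are equivalent.
\begin{enumerate}
\item $\OM$ is a visibility domain.
\item Every trace is a single point.
\end{enumerate}
If $\OM$ is convex, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] For every $\theta\in(0,1)$ and $\eps>0$ there is an $a_0$ such that $\|z_a-z_b\|<\eps$ whenever $a_0\le a\le b$ are integers and $z_a,\dots,z_b\in\OM$ satisfy
\[
\delta_\OM(z_j)\le\theta^j\quad(a\le j\le b),\qquad z_j+2\D\,(z_{j+1}-z_j)\subset\OM\quad(a\le j<b).
\]
\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(1) isolates the mechanism of \cite{BZ1} and of Karlsson's lemma on Floyd metrics \cite{Kar}. The converse shows that nothing is lost when one forgets the distances between points of a curve and retains only their distances from $o$.

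Theorem~\ref{T:main} permits large sets of non-tame points. A \emph{modulus} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A $\smoo^1$ hypersurface is of class $\smoo^{1,\omega}$ if its unit normal has modulus of continuity $O(\omega)$. The relevant condition, much weaker than Dini's, is
\begin{equation}\label{E:loglog}
\int_0\frac{\omega(t)}{t\log(1/t)}\,dt<\infty .
\end{equation}

\begin{theorem}\label{T:local}
Let $N$ be the set of non-tame boundary points of a bounded domain $\OM$, and let $E\subset\bdy\OM$ be totally disconnected. Suppose that each $p\in N\setminus E$ has a neighbourhood $U$ and a biholomorphism $\Psi:U\to\Psi(U)$ such that
\begin{itemize}
\item[(a)] $D:=\Psi(\OM\cap U)$ is a bounded convex domain, and $\bdy D$ is of class $\smoo^{1,\omega}$ near $\Psi(p)$ for a modulus $\omega$ satisfying \eqref{E:loglog};
\item[(b)] the complex tangent hyperplane to $\bdy D$ at $\Psi(p)$ meets $\Psi(N\cap U)$ in a totally disconnected set.
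\end{itemize}
Then $\OM$ is a visibility domain.
\end{theorem}

The case $E=N$ contains the Extended Visibility Lemma. Condition (b) is automatic if $D$ is \emph{$\C$-strictly convex} at $\Psi(p)$, that is, if no complex line through $\Psi(p)$ that misses $D$ contains a second point of $\bdy D$. Thus Theorem~\ref{T:local} upgrades \cite[Corollary~3.7]{CMS} from weak visibility to visibility. In particular, it shows that the domain of \cite[Section~4.1]{CMS}, whose status was left open there, is a visibility domain.

We turn to weak visibility of convex domains. Nikolov--Sarkar \cite{NS} recently proved it for all bounded strictly convex domains, and Nikolov \cite{Nik} for all bounded $\C$-strictly convex ones. For $\smoo^{1,\alpha}$ convex domains in $\C^2$, \"Okten \cite{Okt} showed that its failure forces a complex tangential segment in the boundary. Such segments can also occur in visibility domains \cite[Section~5]{BNT}, and Bracci--\"Okten \cite{BO1} remark that a sharp Euclidean characterization appears very difficult to find. We give one in $\C^2$.

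For a complex affine line $\Lambda$ disjoint from a convex domain $\OM$, put
\[
S_\Lambda(r):=\{z\in\Lambda:\dist(z,\OM)\le r\},
\]
and let $m_\Lambda(r)$ be the inradius of this planar convex set. The empty set has inradius and diameter $0$. Consider the condition
\begin{equation}\label{E:star}
\lim_{\eps\to0}\ \sup_{\Lambda\cap\OM=\emptyset,\ 0<r<\eps}\ \min\Big\{\diam S_\Lambda(r),\ \int_r^\eps\frac{m_\Lambda(s)}{s}\,ds\Big\}=0. \tag{$\star$}
\end{equation}

\begin{theorem}\label{T:convex}
Let $\OM\subset\C^d$ be a bounded convex domain.
\begin{enumerate}
\item If $\OM$ is a weak visibility domain, then \eqref{E:star} holds.
\item If $d=2$, then $\OM$ is a weak visibility domain if and only if \eqref{E:star} holds.
\item If $d=2$ and $\bdy\OM$ is of class $\smoo^{1,\alpha}$ for some $\alpha>0$, then visibility, weak visibility and \eqref{E:star} are all equivalent.
\end{enumerate}
\end{theorem}

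\begin{remark}
By compactness, $\C$-strict convexity means that $\sup_\Lambda\diam S_\Lambda(r)\to0$ as $r\to0$. So part (2) contains the two-dimensional case of \cite[Theorem~2]{Nik}. Suppose next that $\OM$ coincides near $0$ with $\{\re z_2>\psi(\re z_1)\}$, where $\psi$ is even, convex and vanishes only at $0$. Part (1) shows that geodesic visibility fails as soon as $\int_0\psi^{-1}(r)\,dr/r=\infty$. For these models, the failure of geodesic visibility was obtained in \cite{BNT,Okt} when $\psi(x)=o(e^{-c/x})$. Under the integral condition, \cite{Okt} treats $\lambda>1$.
\end{remark}

Whether weak visibility implies visibility in general is recorded as an open question in \cite[Section~3]{BO1}. The answer is negative.

\begin{theorem}\label{T:examples}
\begin{enumerate}
\item Let $d\ge2$, and let $\omega$ be a modulus for which \eqref{E:loglog} fails. There is a bounded strictly convex domain in $\C^d$ with $\smoo^{1,\omega}$ boundary that is a weak visibility domain but not a visibility domain.
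\item Let $d\ge3$ and $\lambda_0\ge1$. There is a bounded convex domain in $\C^d$ with $\smoo^\infty$ boundary that is a $(\lambda_0,\kappa)$-visibility domain for every $\kappa>0$ but is not a visibility domain.
\end{enumerate}
\end{theorem}

Hence \eqref{E:loglog} is the exact regularity threshold in Theorem~\ref{T:local}, and neither the dimension nor the regularity hypothesis can be dropped from Theorem~\ref{T:convex}(3). For $d\ge3$ we obtain a Euclidean characterization of visibility, but not one of weak visibility.

Section~\ref{S:prelim} collects the known results that we use. Theorems~\ref{T:main} and~\ref{T:local} are proved in Section~\ref{S:criterion}, Theorem~\ref{T:convex} in Section~\ref{S:convex}, and Theorem~\ref{T:examples} in Section~\ref{S:examples}.

\section{Preliminaries}\label{S:prelim}

We normalize by $\koba_\D(0,r)=\tanh^{-1}r$. The letters $C,c$ denote positive constants that may change from line to line.

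\begin{result}[{\cite[Result~2.1, Theorem~2.8]{CMS}}]\label{R:exist}
A curve of speed at most $L$ is $L$-Lipschitz for $\koba_\OM$. For each $\kappa>0$, any two points of $\OM$ are joined by a $(1,\kappa)$-almost-geodesic.
\end{result}

\begin{result}[{\cite[Proposition~2.5]{BNT}, \cite[Proposition~3.1, Corollary~3.2]{CMS}}]\label{R:gromov}
Let $(\OM,\koba_\OM)$ be complete, and put $(x|y)_o:=\frac12(h(x)+h(y)-\koba_\OM(x,y))$. Then weak visibility and geodesic visibility are both equivalent to the condition that $\limsup_{(x,y)\to(p,q)}(x|y)_o<\infty$ for all distinct $p,q\in\bdy\OM$.
\end{result}

\begin{result}[see \cite{JP,NPZ,BZ1}]\label{R:convex}
Let $\OM$ be bounded and convex.
\begin{itemize}
\item[(a)] The distance $\koba_\OM$ is complete, its balls are convex, and $\kappa_\OM$ is continuous. Any two points lie on a complex geodesic, and this has a holomorphic left inverse (Lempert's theorem).
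\item[(b)] If $\kappa_\OM(z;v)\le L$, then $z+\D\,v/(2L)\subset\OM$.
\item[(c)] There are $A,C>0$ with $\frac12\log(1/\delta_\OM)-C\le h\le A\log(1/\delta_\OM)+C$. If $\bdy\OM$ is $\smoo^2$, one can take $A=\frac12$.
\end{itemize}
\end{result}

Let $\OM$ be convex. A \emph{supporting function} is a complex affine function $\ell$, whose linear part has norm one, such that $\re\ell>0$ on $\OM$. Since $\ell$ maps $\OM$ into the right half-plane $\mathbb H$,
\begin{equation}\label{E:half}
|\ell(w)-\ell(z)|\le\big(e^{2\koba_\OM(z,w)}-1\big)\re\ell(z).
\end{equation}
The infimum of $\re\ell$ over all supporting functions is a concave function $\widetilde\delta$ on $\C^d$. It equals $\delta_\OM$ on $\OM$ and $-\dist(\cdot,\OM)$ elsewhere.

Call a curve $\gamma:[a,b]\to\OM$ \emph{$L$-descending} if it has speed at most $L$ and $\delta_\OM(\gamma(t))\le e^{-t}$ for all $t$.

\begin{lemma}\label{L:desc}
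Let $\gamma_n:[0,T_n]\to\OM$ have speed at most $L$. Suppose that $\delta_\OM(\gamma_n(t))\le Ce^{-ct}$ and that $r_n:=\max\delta_\OM\circ\gamma_n\to0$. Then, after an affine change of parameter, the $\gamma_n$ are $(2L/c)$-descending curves on intervals $[a_n,b_n]$ with $a_n\to\infty$.
\end{lemma}

\begin{proof}
We have $\delta_\OM(\gamma_n(t))\le\sqrt{Cr_n}\,e^{-ct/2}$. Use the parameter $ct/2-\frac12\log(Cr_n)$.
\end{proof}

By Result~\ref{R:convex}(c), the lemma applies to $L$-escaping curves that converge to a trace in a convex domain.

\section{The visibility criterion and its local form}\label{S:criterion}

\subsection{The proof of Theorem~\ref{T:main}}

\begin{proof}[Proof that $(2)\Rightarrow(1)$]
Let $\sigma_n$ be $\lk$-almost-geodesics that eventually avoid each compact set. Translate the parameter so that $h\circ\sigma_n$ is minimal at $0$. Then
\begin{equation}\label{E:split}
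|t|/\lambda-\kappa\le\koba_\OM(\sigma_n(0),\sigma_n(t))\le2h(\sigma_n(t)).
\end{equation}
For large $n$, the function $h\circ\sigma_n$ is bounded below by a positive constant. Hence $|t|\le B\,h(\sigma_n(t))$ for some $B\ge1$ independent of $n$. The two curves $t\mapsto\sigma_n(\pm Bt)$, $t\ge0$, are therefore $B\lambda$-escaping. Their subsequential Hausdorff limits are traces, so their diameters tend to $0$. Thus $\diam\sigma_n\to0$.
\end{proof}

\begin{proof}[Proof that $(1)\Rightarrow(2)$]
Fix $L\ge1$ and $\eps>0$. Put $\lambda:=\max\{2,L\}$ and $\kappa:=2L+1$. By (1), there is a compact set $K\subset\OM$ such that every $\lk$-almost-geodesic missing $K$ has diameter less than $\eps$. Fix $R>1+\max_Kh$. We claim that every $L$-escaping curve $\gamma:[0,T]\to\OM$ satisfies
\begin{equation}\label{E:claim}
\|\gamma(R)-\gamma(t)\|<\eps\qquad\text{whenever }R<t\le T .
\end{equation}

Put $J:=\lceil t-R\rceil$ and $z_j:=\gamma(\min\{R+j,t\})$ for $0\le j\le J$, so that $h(z_j)\ge R+j-1$. We form a weighted graph on $\{0,\dots,J\}$. Each edge is represented by a curve whose parameter interval has length equal to the weight of the edge.
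\begin{itemize}
\item A \emph{short edge}, of weight $1$, joins $j$ to $j+1$. It is represented by the corresponding arc of $\gamma$, with speed at most $L$.
\item A \emph{long edge}, of weight $2\koba_\OM(z_i,z_j)+2$, joins each pair $i<j$. It is represented by a curve from $z_i$ to $z_j$ of speed at most $\frac12$, obtained by slowing down a $(1,1)$-almost-geodesic.
\end{itemize}
Take a path of least weight from $0$ to $J$, and let $\sigma$ be the concatenation of its curves. It has speed at most $L$.

If a long edge $\{i,j\}$ with $i<j$ occurs in this path, its weight is at most $j-i$. Its curve thus stays within Kobayashi distance $j/2$ of $z_j$, and $h\ge R-1$ along it. On short edges $h\ge R$. Hence $\sigma$ misses $K$.

Given parameters $s<s'$, let $s_0\le s$ and $s_0'\ge s'$ be the nearest parameters corresponding to vertices. Whatever the type of the edge concerned, $\koba_\OM(\sigma(s_0),\sigma(s))\le\frac12(s-s_0)+L$, and similarly at the other end. By minimality of the path,
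\begin{align*}
s_0'-s_0&\le2\koba_\OM(\sigma(s_0),\sigma(s_0'))+2\\
&\le(s-s_0)+(s_0'-s')+2\koba_\OM(\sigma(s),\sigma(s'))+4L+2 .
\end{align*}
That is, $\koba_\OM(\sigma(s),\sigma(s'))\ge\frac12(s'-s)-\kappa$. So $\sigma$ is a $\lk$-almost-geodesic, and \eqref{E:claim} follows.

Now let $L$-escaping curves $\gamma_n$ converge to a trace $\Gamma$. Their restrictions to the parameters $t\le R$ are trivially $(L,R)$-almost-geodesics, so by (1) the diameters of these restrictions tend to $0$. Together with \eqref{E:claim}, this gives $\diam\Gamma\le2\eps$. As $\eps$ was arbitrary, $\Gamma$ is a point.
\end{proof}

\begin{proof}[Proof that $(2)\Leftrightarrow(3)$ for convex $\OM$]
Given $z_a,\dots,z_b$ as in (3), let $\gamma$ be the piecewise affine curve with $\gamma(j)=z_j$. It has speed at most $1$. By Result~\ref{R:convex}(c), for large $a$ we have $h(\gamma(t))\ge ct$ with $c=\frac14\log(1/\theta)$. So $t\mapsto\gamma(a+t/c)$ is $\max\{1,1/c\}$-escaping, and it approaches $\bdy\OM$ uniformly as $a\to\infty$. Thus (2) implies (3).

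For the converse, note that $\koba_\OM(z,w)\le\frac15$ implies $z+2\D(w-z)\subset\OM$. Otherwise some supporting function $\ell$ would vanish at a point of this disc, and \eqref{E:half} would give $|\ell(z)|\le2(e^{2/5}-1)|\ell(z)|<|\ell(z)|$.

If (2) fails, Lemma~\ref{L:desc} and passage to subarcs give $L$-descending curves $\gamma:[a,b]\to\OM$, with $a$ arbitrarily large and $\|\gamma(a)-\gamma(b)\|$ bounded below. Extend $\gamma$ by constants, put $\eta:=1/(5L)$, and let $z_j:=\gamma(j\eta)$ for $\lfloor a/\eta\rfloor\le j\le\lceil b/\eta\rceil$. These points violate (3) with $\theta=e^{-\eta/2}$.
\end{proof}

\subsection{The proof of Theorem~\ref{T:local}}

The next proposition says that descending curves stay close to one complex tangent hyperplane. For $\smoo^{1,\alpha}$ boundaries and $(1,\kappa)$-almost-geodesics, the limiting statement is due to \"Okten \cite{Okt}, who used \cite[Theorem~4.1]{Zim} and left the case $\lambda>1$ open.

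\begin{proposition}\label{P:face}
Let $D$ be a bounded convex domain, let $V'\Subset V$ be open sets, and let $L\ge1$. Suppose that $\bdy D\cap V$ is $\smoo^1$ and that its inner unit normal satisfies $\|n_p-n_q\|\le\omega(\|p-q\|)$. Put $\ell_p(z):=\langle z-p,n_p\rangle$. Let $\gamma:[a,b]\to D\cap V'$ be $L$-descending in $D$, and let $p(t)$ be a point of $\bdy D$ nearest to $\gamma(t)$. If $a$ is large enough, then
\[
\sup_D|\ell_{p(t)}-\ell_{p(b)}|\le C\int_{t/2}^\infty\omega(e^{-s/4})\,\frac{ds}{s}\qquad(a\le t\le b).
\]
Neither $C$ nor the lower bound on $a$ depends on $\gamma$.
\end{proposition}

\begin{proof}
Put $\beta:=1+1/(4L)$ and let $t\le t'\le\min\{\beta t,b\}$. Write $p=p(t)$, $q=p(t')$ and $r=e^{-t/4}$. Since $\ell_p(\gamma(t))=\delta_D(\gamma(t))$ and $\koba_D(\gamma(t),\gamma(t'))\le t/4$, inequality \eqref{E:half} gives $|\ell_p(\gamma(t'))|\le r^2$. Hence $|\ell_p(q)|\le2r^2$.

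Suppose that $\nu:=\frac12\|n_q-n_p\|>\omega(r)$, and put $u:=(n_q-n_p)/(2\nu)$. Then $\re\langle u,n_q\rangle=\nu=-\re\langle u,n_p\rangle$, so the ray $q+su$, $s>0$, starts inside $D$. At its exit point $q'$ we have $\re\langle u,n_{q'}\rangle\le0$. If $\|q'-q\|\le r$, this would give $\nu\le\|n_q-n_{q'}\|\le\omega(r)$. Therefore $q+ru\in D$, and
\[
0<\re\ell_p(q+ru)\le2r^2-r\nu .
\]
So in every case $\nu\le\max\{\omega(r),2r\}\le C\omega(r)$. As $\ell_p(z)-\ell_q(z)=\ell_p(q)+\langle z-q,n_p-n_q\rangle$, we obtain $\sup_D|\ell_p-\ell_q|\le C\omega(e^{-t/4})$. Sum this estimate over the times $\beta^jt$, $j\ge0$, and compare the sum with the integral.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:local}]
Suppose that $L$-escaping curves converge to a trace $\Gamma$ with more than one point. Then $\Gamma$ is a continuum. A subarc of an $L$-escaping curve, translated to start at time $0$, is again $L$-escaping. So, given $p\in\Gamma$ and a small ball centred at $p$, we can take subarcs joining points that tend to $p$ to the boundary of the ball. This yields $L$-escaping curves $\gamma_n$ in the closed ball that converge to a continuum $\Gamma_p$, with $\{p\}\subsetneq\Gamma_p\subset\Gamma$.

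Suppose that $p$ is tame, and choose the ball inside the corresponding $U$. Then $\|\gamma_n'\|\le L\,\mathfrak M_U(\delta_\OM\circ\gamma_n)$, and $\delta_\OM(\gamma_n(t))\le1/f^{-1}(t)$ for large $t$. For each large $t_0$, the Euclidean length of $\gamma_n$ is therefore at most
\[
Lt_0\,\mathfrak M_U(\max\delta_\OM\circ\gamma_n)+L\int_{t_0}^\infty\mathfrak M_U\big(1/f^{-1}(t)\big)\,dt .
\]
The integral converges, by the substitution $t=f(1/r)$. Letting $n\to\infty$ and then $t_0\to\infty$ shows that $\Gamma_p$ is a point, which is false. Hence $\Gamma\subset N$.

Since $E$ is totally disconnected, we can choose $p\in\Gamma\setminus E$. Let $\Psi$, $U$ and $D$ be as in the hypothesis, and choose the ball small. By the Cauchy estimates, every holomorphic map $\D\to\OM$ whose centre lies in the ball sends a disc of fixed radius into $U$. So the curves $\Psi\circ\gamma_n$ have uniformly bounded speed in $D$. Moreover, Result~\ref{R:convex}(c) for $D$ gives
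\[
t\le h(\gamma_n(t))\le C+A\log\big(1/\delta_D(\Psi(\gamma_n(t)))\big).
\]
Thus Lemma~\ref{L:desc} and Proposition~\ref{P:face} apply in $D$. By \eqref{E:loglog}, the bound in the proposition tends to $0$ as $t\to\infty$. Hence $\ell_q$ is the same function for all $q\in\Psi(\Gamma_p)$. The continuum $\Psi(\Gamma_p)\subset\Psi(N\cap U)$ therefore lies in $\{\ell_{\Psi(p)}=0\}$, contrary to (b). So every trace is a point, and Theorem~\ref{T:main} applies.
\end{proof}

\section{Weak visibility of convex domains}\label{S:convex}

\subsection{The proof of Theorem~\ref{T:convex}(1)}

If \eqref{E:star} fails, we construct a holomorphic disc in $\Lambda$ that drifts along a segment, and average it with a complex geodesic. The average is almost a geodesic and inherits the drift. For related constructions on particular domains, see \cite{BNT,Okt,BO2}.

After a dilation, we may assume that $\delta_\OM(o)\ge10$. Suppose that $\OM$ is a weak visibility domain and that \eqref{E:star} fails. Then there are $c_0>0$ and a sequence of triples $(\Lambda,r,\eps)$, with $r<\eps\to0$, such that
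\[
\diam S_\Lambda(r)\ge4c_0,\qquad\int_r^\eps m_\Lambda(s)\,\frac{ds}s\ge c_0 .
\]
We suppress the index. All limits are taken along this sequence, and $\eps$ is assumed small.

\smallskip
\noindent\textbf{Step 1: rectangles in $S_\Lambda(s)$.}
Identify $\Lambda$ with $\C$ by a complex affine isometry so that $[-2c_0,2c_0]\subset S_\Lambda(r)$. For $s\ge r$ put
\[
\mu_\pm(s):=\max\{y\ge0:[-c_0,c_0]\pm iy\subset S_\Lambda(s)\}.
\]
Let $R:=\diam\OM+2$ and $\vartheta:=c_0/(R+2c_0)$. For $r\le s\le1$, the set $S_\Lambda(s)$ contains a point $\xi$ with $|\xi|\le R$ and $|\im\xi|\ge m_\Lambda(s)$. It then contains $\vartheta\xi+(1-\vartheta)[-2c_0,2c_0]$, and hence $[-c_0,c_0]+i\vartheta\im\xi$. So $\mu_++\mu_-\ge\vartheta m_\Lambda$. Replacing $\xi$ by $-\xi$ in the identification if necessary, we may assume that $\mu:=\mu_+$ satisfies
\[
\int_r^\eps\mu(s)\,\frac{ds}s\ge c_1:=\vartheta c_0/2 .
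\]
Since $\dist(\cdot,\OM)$ is convex, $\mu$ is nondecreasing and concave on $[r,\infty)$. In particular,
\begin{equation}\label{E:mu}
\mu(s)\le2\mu(x)\,s/x\qquad(2r\le x\le s).
\end{equation}
Let $s_j:=2^jr$, and let $J$ be least with $s_J\ge\eps$. Put $b_1:=\mu(s_1)$ and $b_j:=\mu(s_j)-\mu(s_{j-1})$ for $2\le j\le J$. Then
\[
\Sigma:=\sum_{j=1}^Jb_j\log\frac1{s_j}\ge\log2\sum_{j=1}^Jb_j(J-j+1)=\log 2\sum_{j=1}^J\mu(s_j)\ge c_1 .
\]

\noindent\textbf{Step 2: a drifting disc.}
Let $G$ be the open disc with diameter $[2r,2]$. For $w\in G$ write $x=\re w$, so that $x>2r$ and $|w|^2<2x$. Put $\tau:=4r$ and $\tau':=3s_J^{1/4}$. For $s\in\{s_1,\dots,s_J\}$ define
\[
g_s(w):=\int_{3s^{1/2}}^{3s^{1/4}}\frac{dy}{y-iw}.
\]
The integrand has imaginary part $x/|y-iw|^2$, so $0<\im g_s<\pi$. If $x<s$, then $|y-iw|\ge y/2$ on the interval of integration, whence $\im g_s(w)\le2x/\sqrt s$. Further,
\[
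\re g_s(w)=\log\frac{|3s^{1/4}-iw|}{|3s^{1/2}-iw|},
\]
and both moduli lie in $[s,5]$. Using also $\tau\le2s$ and $\tau'\ge3s^{1/4}$, we get
\[
|\re g_s|\le2\log\tfrac1s,\qquad\re g_s(\tau)\ge\tfrac18\log\tfrac1s,\qquad\re g_s(\tau')\le1 .
\]
By \eqref{E:mu} and the inequality $b_j\le\mu(s_j)$,
\[
\sum_jb_j\im g_{s_j}(w)\le\pi\mu(x)+4\mu(x)\sum_{s_j>x}\sqrt{s_j}\le4\mu(x).
\]
Let $c_2:=\min\{c_0/2,c_1/4\}$ and $g:=(c_2/\Sigma)\sum_jb_jg_{s_j}$. Then $|\re g|\le c_0$ and $0\le\im g(w)\le\mu(x)$. Also $\re g(\tau)\ge c_2/8$, while $\re g(\tau')\le c_2/\log(1/s_J)$. Viewing $g$ as a map $\Phi:G\to\Lambda$, we have shown that
\begin{equation}\label{E:Phi}
\widetilde\delta(\Phi(w))\ge-\re w,\qquad\liminf\|\Phi(\tau)-\Phi(\tau')\|\ge c_2/8 .
\end{equation}

\noindent\textbf{Step 3: averaging.}
Since $\Phi(\tau)\notin\OM$ and $\koba_\OM$ is complete, there is an $\eta\in(0,1)$ such that $z_*:=(1-\eta)\Phi(\tau)+\eta o$ lies in $\OM$ and $h(z_*)=\frac12\log(1/\tau)$. We have $\delta_\OM(z_*)\to0$ and $\delta_\OM(z_*)\ge10\eta-\tau$, so $\eta\to0$.

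By Lempert's theorem, there is a holomorphic map $f:\mathbb H\to\OM$ with $f(1)=o$ and $f(\tau)=z_*$. Harnack's inequality, applied to $\re\ell\circ f$ for each supporting function $\ell$, gives
\[
\delta_\OM(f(w))\ge\frac{10\re w}{|1+w|^2}>\re w\qquad(w\in G).
\]
By \eqref{E:Phi} and the concavity of $\widetilde\delta$, the map
\[
F:=\tfrac12\big(f+(1-\eta)\Phi+\eta o\big)
\]
sends $G$ into $\OM$. It satisfies $F(\tau)=z_*$ and $\delta_\OM(F(1))\ge4$.

Let $u$ be either $f$ or $F$. Since $\koba_G(\tau,1)\le\frac12\log(1/r)$ and $u(1)$ stays in a fixed compact set, $\koba_\OM(u(\tau),u(1))\ge\koba_G(\tau,1)-C$. As $u$ does not increase distances, it follows that
\[
\koba_\OM(u(s),u(t))\ge\koba_G(s,t)-C\qquad(s,t\in[\tau,1]).
\]
Thus $u|_{[\tau,\tau']}$, parametrized by $\koba_G$-arclength, is a $(1,C)$-almost-geodesic. Its Kobayashi distance from $u(1)$ is at least $\koba_G(\tau',1)-C$, which tends to $\infty$. Weak visibility gives $u(\tau)-u(\tau')\to0$ for both choices of $u$. Hence $\Phi(\tau)-\Phi(\tau')\to0$, contradicting \eqref{E:Phi}. \qed

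\subsection{Two preparatory lemmas}

\begin{lemma}\label{L:line}
Let $\OM\subset\C^2$ be bounded and convex, and let $L,c,c_0>0$. Suppose that, for arbitrarily large $a$, there are a curve $\gamma:[a,\tau]\to\OM$ of speed at most $L$, a point $x\in\OM$, and a complex line $\Lambda$ disjoint from $\OM$ such that
\begin{gather*}
\|\gamma(a)-\gamma(\tau)\|\ge c_0,\qquad\|\gamma(\tau)-x\|\ge c_0,\\
\dist(\gamma(t),\Lambda)\le e^{-ct}\quad(a\le t\le\tau),\qquad\dist(x,\Lambda)\le e^{-c\tau}.
\end{gather*}
Then \eqref{E:star} fails.
\end{lemma}

\begin{proof}
Write $\Lambda=\{\ell=0\}$ with $\ell$ a supporting function, so that $|\ell|=\dist(\cdot,\Lambda)$. Put $r:=2e^{-c\tau}$ and $\eps:=2e^{-ca}$. Projecting $x$ and $\gamma(\tau)$ orthogonally onto $\Lambda$ shows that $\diam S_\Lambda(r)\ge c_0-r$.

For almost every $t$, the disc $\gamma(t)+\D\gamma'(t)/(2L)$ lies in $\OM$. Since $\re\ell>0$ on it, its image under $\ell$ has radius at most $e^{-ct}$. Its projection onto $\Lambda$ is therefore a disc in $S_\Lambda(2e^{-ct})$ of radius at least $\|\gamma'(t)\|/(2L)-e^{-ct}$. Hence
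\[
c_0\le\int_a^\tau\|\gamma'(t)\|\,dt\le\frac{2L}c\Big(\int_r^\eps m_\Lambda(s)\,\frac{ds}s+\eps\Big).\qedhere
\]
\end{proof}

The next lemma is a quantitative version, for simplices, of Nikolov's lemma \cite[Lemma~3]{Nik}. The use of the two-constants theorem is his idea.

\begin{lemma}\label{L:two}
Let $\OM$ be bounded and convex. There are $C,c>0$ with the following property. Let $x\in\OM$ and $0\le t\le h(x)$, and put
\[
D_t:=\{z\in\OM:\koba_\OM(x,z)\le h(x)-t\}.
\]
Let $j\in\{1,2\}$, and let $x_0,\dots,x_j\in D_t$ have barycentre $m$. Suppose that $q=m+\sum_{l=1}^ja_l(x_l-x_0)$ lies in $\OM$, where $a_l\in\C$, $|a_l|\le B$ and $B\ge1$. Then $\delta_\OM(q)\le CBe^{-ct}$.
\end{lemma}

\begin{proof}
Choose a holomorphic $F:\OM\to\D$ with $F(o)=0$ and $F(x)=\tanh h(x)$. It maps $D_t$ into the closed disc with diameter $[\tanh t,\tanh(2h(x)-t)]$. So $|1-F|\le2e^{-2t}$ on $D_t$. Put $\eta:=1/(12B)$ and
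\[
\phi(\zeta):=m+\eta\sum_l(\re a_l+\zeta\im a_l)(x_l-x_0).
\]
For $\zeta\in[-1,1]$ the coefficients of the vectors $x_l-x_0$ are real and at most $\frac16$ in modulus. Since $D_t$ is convex, $\phi([-1,1])\subset D_t$. Also $\phi(i)=m+\eta(q-m)$. Hence $\phi$ maps the triangle with vertices $\pm1,i$ into $\OM$, and $z:=\phi(i/2)$ satisfies $\delta_\OM(z)\ge\eta\,\delta_\OM(q)/2$.

Let $\vartheta$ be the harmonic measure of $[-1,1]$ at $i/2$ in this triangle. By Result~\ref{R:convex}(c) and the two-constants theorem for $1-F\circ\phi$,
\[
c\,\delta_\OM(z)^{2A}\le e^{-2h(z)}\le1-|F(z)|\le2e^{-2\vartheta t}.
\]
This proves the lemma.
\end{proof}

\subsection{The proofs of Theorem~\ref{T:convex}(2) and (3)}

\begin{proof}[Proof of (2)]
Suppose that $\OM\subset\C^2$ is not a weak visibility domain. We show that \eqref{E:star} fails. By Result~\ref{R:gromov}, there are $c_0>0$ and pairs $x,y\in\OM$ with $\|x-y\|\ge4c_0$ and $a:=(x|y)_o$ arbitrarily large. Constants below do not depend on the pair.

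Join $x$ to $y$ by a real geodesic contained in a complex geodesic. As in \cite{Nik}, take the point $z$ on it with $\koba_\OM(x,z)=h(x)-a$; then $\koba_\OM(y,z)=h(y)-a$. By symmetry, assume that $\|z-x\|\ge2c_0$. Parametrize the arc from $z$ to $x$ with unit speed as $\gamma:[a,h(x)]\to\OM$. Then $\gamma(s)\in D_t$ whenever $s\ge t$. Choose $\tau$ with $\|\gamma(\tau)-x\|=c_0$, so that $\|\gamma(a)-\gamma(\tau)\|\ge c_0$. Let $\Lambda_0$ be the complex line through $x$ and $\gamma(\tau)$, and put $R:=\diam\OM$.

Let $t\le\tau$, and suppose that $\rho:=\dist(\gamma(t),\Lambda_0)>0$. The vectors $\gamma(\tau)-x$ and $\gamma(t)-x$ form a basis of $\C^2$ whose determinant has modulus $c_0\rho$. By Cramer's rule, Lemma~\ref{L:two} applies to the points $x,\gamma(\tau),\gamma(t)\in D_t$, with $q=o$ and $B=R^2/(c_0\rho)$. It gives
\begin{equation}\label{E:near}
\dist(\gamma(t),\Lambda_0)\le Ce^{-ct}\qquad(a\le t\le\tau).
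\end{equation}

Next apply the lemma to $x,\gamma(\tau)\in D_\tau$, with $B=R/c_0$. It shows that $\delta_\OM\le Ce^{-c\tau}$ on $\Lambda_0\cap\OM$. Write $\Lambda_0=\{\ell_0=0\}$, where $\ell_0$ is affine and its linear part has norm one. Let $r\le R$ be the distance from $0$ to $\C\setminus\ell_0(\OM)$. There is a $q_0\in\OM$ with $\ell_0(q_0)=-(r/R)\ell_0(o)$. The point $(Rq_0+ro)/(R+r)$ lies in $\Lambda_0\cap\OM$, at distance at least $r\delta_\OM(o)/(2R)$ from $\bdy\OM$. Hence $r\le Ce^{-c\tau}$.

Thus some line $\Lambda$ parallel to $\Lambda_0$, and within $Ce^{-c\tau}$ of it, misses $\OM$. In view of \eqref{E:near}, Lemma~\ref{L:line} applies after decreasing $c$. So \eqref{E:star} fails. The converse is part (1).
\end{proof}

\begin{proof}[Proof of (3)]
It remains to show that \eqref{E:star} fails if $\OM$ is not a visibility domain. Theorem~\ref{T:main} and Lemma~\ref{L:desc} give $L$-descending curves $\gamma:[a,b]\to\OM$ with $\|\gamma(a)-\gamma(b)\|\ge2c_0>0$ and $a$ arbitrarily large. Apply Proposition~\ref{P:face} with $\omega(t)=Ct^\alpha$. It shows that the line $\Lambda:=\{\ell_{p(b)}=0\}$, which misses $\OM$, satisfies $\dist(\gamma(t),\Lambda)\le Ce^{-\alpha t/8}$ for all $t$. Put $x:=\gamma(b)$, choose $\tau$ with $\|\gamma(\tau)-x\|=c_0$, and use Lemma~\ref{L:line}.
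\end{proof}

\section{Two examples}\label{S:examples}

\subsection{A strictly convex example: the proof of Theorem~\ref{T:examples}(1)}

We build a boundary that is very close to a rounded polygon at infinitely many scales. An escaping curve can cross one side of the polygon each time its distance from $o$ doubles.

We may assume that $\omega(1)\le1$. Put $t_j:=\exp(-2^j)$. The failure of \eqref{E:loglog} gives $\sum_j\omega(t_j)=\infty$ and, by concavity, $\omega(t)/t\to\infty$ as $t\to0$.

Let $X$ be the set of nondecreasing functions $\varphi$ on $[0,1]$ with $\varphi(0)=0$ and $|\varphi(x)-\varphi(y)|\le\omega(|x-y|)$. It is complete for the supremum norm. For $n\ge4$, call $\varphi_*\in X$ an \emph{$n$-staircase} if there are integers $n\le I\le J$ and points $\frac14=x_I<\dots<x_{J+1}$, with $\frac12\le x_{J+1}\le\frac34$, such that
\[
t_j\le x_{j+1}-x_j\le1/n\quad\text{and}\quad\varphi_*\text{ is constant on }[x_j+t_j,x_{j+1}]\qquad(I\le j\le J).
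\]

\noindent\textbf{The $n$-staircases are dense in $X$.}
By mollifying and scaling, it suffices to approximate a function $\varphi\in X$ that is $K$-Lipschitz and has modulus of continuity $(1-2\eps)\omega$, for some $K,\eps>0$. Take $I$ large, put $x_{j+1}:=x_j+\eps\omega(t_j)/K$, and stop on first reaching or passing $\frac12$. This happens because $\sum\omega(t_j)=\infty$. The steps have admissible lengths when $I$ is large.

On $[x_j,x_{j+1}]$, replace $\varphi$ by the continuous function with the same end values that is affine on $[x_j,x_j+t_j]$ and constant thereafter. Its total rise is at most $\eps\omega(t_j)$, so by concavity it has modulus $\eps\omega$ on this step. An interval contains at most two incomplete steps. So the resulting function lies in $X$. It is an $n$-staircase within $\eps\omega(t_I)$ of $\varphi$.

\smallskip
\noindent\textbf{The domain.}
The functions lying at distance less than $t_J/10$ from some $n$-staircase with last index $J$ form a dense open subset of $X$. The strictly increasing functions form a dense $G_\delta$, since $X$ is convex and contains $x\mapsto\omega(1)x$. By Baire's theorem, there is a strictly increasing $\varphi\in X$ that lies, for each $n\geq4$, within $\beta_n:=t_{J_n}/10$ of an $n$-staircase with last index $J_n$.

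Extend $\varphi$ to $\R$ continuously, with slope $1$ outside $[0,1]$, and put
\[
\phi(x):=\int_0^x\varphi,\qquad\psi(s):=\sum_{n\ge4}2^{-n}\min\{\beta_4,\dots,\beta_n\}\,(s-1/n)_+^3 .
\]
The function $\psi$ is strictly increasing and strictly convex on $[0,\infty)$. It satisfies $\psi(s)\le s^3$ and $\psi(1/n)\le\beta_n$. Write $u=\re z_2$ and $Y=(\im z_1,\im z_2,z_3,\dots,z_d)$, and define
\[
\rho:=\phi(\re z_1)+\psi(\|Y\|)-u+(u-10)_+^2,\qquad\OM:=\{\rho<0\}.
\]
The function $\rho$ is convex, tends to $\infty$ at infinity, takes negative values, and is locally $\smoo^{1,\omega}$. So $\OM$ is a bounded convex domain with $\smoo^{1,\omega}$ boundary. Along a segment in $\bdy\OM$, the three convex functions $\phi(\re z_1)$, $\psi(\|Y\|)$ and $-u+(u-10)_+^2$ would all be affine. This forces $\re z_1$ and $Y$, and then $u$, to be constant. Hence $\OM$ is strictly convex. By \cite{NS} it is a geodesic visibility domain, and so a weak visibility domain.

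\smallskip
\noindent\textbf{$\OM$ is not a visibility domain.}
Fix a large $n$ and its staircase, and put $P(x,y):=(x,\phi(x)+y,0,\dots,0)$. Stage $j$ of our curve, for $I\le j\le J$, follows $P(x,t_j)$ from $x=x_j$ to $x=x_{j+1}$. If $j<J$, it then follows $P(x_{j+1},y)$ from $y=t_j$ to $y=t_{j+1}$.

On the first part, let $e(x):=\dist(x,\{x_j,x_{j+1}\})$ and let $|\zeta|\le(t_j+e(x))/10$. With $s=\re\zeta$, the value of $\rho$ at $P(x,t_j)+\zeta(1,\varphi(x),0,\dots,0)$ is at most
\[
\big[\phi(x+s)-\phi(x)-s\varphi(x)\big]+\psi(1/n)-t_j .
\]
If $e(x)\le2t_j$, the bracket is at most $|s|\le0.3\,t_j$. Otherwise the staircase is constant between $x$ and $x+s$, and the bracket is at most $2\beta_n\le0.2\,t_j$. In both cases $\rho<0$. The first part therefore has Kobayashi length at most
\[
\int_{x_j}^{x_{j+1}}\frac{10\,dx}{t_j+e(x)}\le20\cdot2^j .
\]
On the second part, $\OM$ contains the disc of radius $y/2$ about $P(x_{j+1},y)$ in the $z_2$-direction. So that part has length at most $2\cdot2^j$.

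The length up to the end of stage $j$ is thus at most $44\cdot2^j$. During stage $j$ we have $\delta_\OM\le t_j$, so $h\ge2^{j-1}-C\ge2^{j-2}$. Parametrized with constant speed $176$, the curve is therefore $176$-escaping. Its diameter is at least $\frac14$, and it approaches $\bdy\OM$ uniformly as $n\to\infty$. By Theorem~\ref{T:main}, $\OM$ is not a visibility domain. \qed

\subsection{A smooth example: the proof of Theorem~\ref{T:examples}(2)}

Here a curve can drift in the variable $z_1$ only at a rate comparable to $\re z_2$. The domain forces $\re z_2$ to decay, and a slow curve cannot follow this decay closely enough to drift far.

\smallskip
\noindent\textbf{The domain.}
Put $L:=2\lambda_0^2$, $\eps:=1/(16L)$, $\nu(t):=1/(t\log t)$ and $\eta_k:=k^{-5}$. Write $z=(x_1+iy_1,x_2+iy_2)\in\C^2$. For $k\ge3$, consider the decreasing compact convex sets
\[
K_k:=\{z:\ |x_1|\le1,\ \ |y_1|\le x_2\le\nu(k),\ \ |y_2|\le\eps x_2/k\}\subset\{\|z\|\le2\}.
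\]
Let $\varrho_\eta$ be a standard even mollifier supported in the ball of radius $\eta$. Let $\chi$ be a smooth convex function with $\chi=0$ on $(-\infty,3]$ and $\chi(t)=t-4$ on $[5,\infty)$. Define
\[
u_k:=\dist(\cdot,K_k)*\varrho_{\eta_k}+\eta_k\|z\|^2/9,\qquad\psi_k:=\eta_k\,\chi(u_k/\eta_k).
\]
By Jensen's inequality, $u_k\ge\dist(\cdot,K_k)$. Also $u_k\le\dist(\cdot,K_k)+2\eta_k$ on $\{\|z\|\le3\}$. So $\psi_k$ is smooth, convex and nonnegative, and:
\begin{itemize}
\item[(i)] $\psi_k=0$ where $\dist(z,K_k)\le\eta_k$;
\item[(ii)] $\psi_k\ge\dist(\cdot,K_k)-4\eta_k$;
\item[(iii)] the real Hessian of $\psi_k$ is at least $2\eta_k/9$ where $\dist(z,K_k)>5\eta_k$.
\end{itemize}
On bounded sets, each derivative of $\psi_k$ grows at most polynomially in $k$. Hence $\phi:=\sum_{k\ge3}e^{-k}\psi_k$ is $\smoo^\infty$. It is convex and proper, and $\phi(0)=0$. Therefore
\[
\OM:=\{(z,w)\in\C^2\times\C^{d-2}:\rho(z,w):=\phi(z)+\|w\|^2-1<0\}
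\]
is a bounded convex domain with $\smoo^\infty$ boundary. We take $o=0$.

\smallskip
\noindent\textbf{$\OM$ is not a visibility domain.}
On $K_k$ we have $\psi_j=0$ for $j\le k$ and $\psi_j\le3$ for all $j$. So $\phi\le2e^{-k}$ there. For large $t$ put
\[
\gamma(t):=\big(\tfrac12\sin\log\log t,\ \tfrac12\nu(t),\ 1-e^{-t},0,\dots,0\big).
\]
The derivatives of the first two coordinates are at most $\nu(t)/2$ and $\nu(t)/t$ in modulus. So for $|\zeta|\le\eps/10$, the point $\gamma(t)+\zeta\gamma'(t)$ satisfies $z\in K_{\lceil t\rceil+2}$ and $\|w\|\le1-0.9e^{-t}$, and hence lies in $\OM$. Thus $\gamma$ has speed at most $10/\eps$. Projection onto the third coordinate gives $h(\gamma(t))\ge t/2$.

The arcs $t\mapsto\gamma(n+2t)$ are therefore $(20/\eps)$-escaping. They approach $\bdy\OM$ as $n\to\infty$, and have diameter at least $1$ on sufficiently long intervals. By Theorem~\ref{T:main}, $\OM$ is not a visibility domain.

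\smallskip
\noindent\textbf{$\OM$ is a $(\lambda_0,\kappa)$-visibility domain.}
Take $(\lambda_0,\kappa)$-almost-geodesics that eventually avoid each compact set, and split each at a minimum of $h$. By \eqref{E:split} and Result~\ref{R:convex}(c) with $A=\frac12$, both halves satisfy $\delta_\OM\le Ce^{-|t|/\lambda_0}$. By Lemma~\ref{L:desc}, it suffices to show that an $L$-descending curve $\gamma:[a,b]\to\OM$, with $a$ large, has Euclidean length at most $C/\log a$.

Fix a $t$ at which $\gamma'$ exists and the speed bound holds. Put $k:=\lfloor t/3\rfloor$, $\gamma(t)=(z,w)$ and $V=(v,v'):=\gamma'(t)/(2L)$. By Result~\ref{R:convex}(b), for $|\zeta|\le1$,
\[
\rho(\gamma(t)+\zeta V)+\rho(\gamma(t)-\zeta V)-2\rho(\gamma(t))\le2|\rho(\gamma(t))|\le Ce^{-3k}.
\]
Every summand of $\rho$ is convex. Hence $\|v'\|^2\le Ce^{-3k}$, and
\begin{equation}\label{E:second}
\psi_j(z+\zeta v)+\psi_j(z-\zeta v)-2\psi_j(z)\le Ce^{-k}\qquad(j\le2k,\ |\zeta|\le1).
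\end{equation}
Write $X(t):=\re z_2$. We distinguish two cases according to the position of $z$.

\smallskip
\noindent\textbf{Case 1:} $\dist(z,K_{2k})>6\eta_{2k}$.
If $\|v\|\ge\eta_{2k}$, choose $\zeta$ with $\|\zeta v\|=\eta_{2k}$. Then (iii) and \eqref{E:second} give $\eta_{2k}^3\le Ce^{-k}$, which is false for large $k$. So $\|v\|\le\eta_{2k}$, and $\|\gamma'(t)\|\le Ct^{-5}$.

\smallskip
\noindent\textbf{Case 2:} $\dist(z,K_{2k})\le6\eta_{2k}$.
Then $\dist(z,K_k)\le\eta_k$. So $|X(t)|\le C\nu(t)$, and $\psi_k(z)=0$ by (i). By \eqref{E:second} and (ii), each point $z+\zeta v$ with $|\zeta|\le1$ lies within $5\eta_k$ of $K_k$. Its coordinates therefore satisfy
\[
|y_1|\le x_2+10\eta_k,\qquad|y_2|\le\eps x_2/k+10\eta_k .
\]
For $l=1,2$, choose a unimodular $\zeta$ with $\zeta v_l=i|v_l|$, and add the $l$-th inequality at the two points $z\pm\zeta v$. This gives
\[
|v_1|\le X(t)+10\eta_k,\qquad|v_2|\le\eps X(t)/k+10\eta_k .
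\]
In particular, $\|\gamma'(t)\|\le C|X(t)|+Ct^{-5}$.

\smallskip
Since $k\ge t/4$ and $8L\eps=\frac12$, in both cases we have
\[
|X'(t)|\le\frac{|X(t)|}{2t}+Ct^{-5}.
\]
Thus $(t^{1/2}|X|)'\ge-Ct^{-9/2}$ almost everywhere. If Case~2 never occurs, the length of $\gamma$ is at most $Ca^{-4}$. Otherwise, let $b'$ be the supremum of the times at which it occurs. By continuity, $|X(b')|\le C\nu(b')$. Integrating backwards from $b'$, we find
\[
|X(t)|\le C\nu(b')(b'/t)^{1/2}+Ct^{-4}\qquad(a\le t\le b').
\]
The Euclidean length of $\gamma$ is therefore at most
\[
C\int_a^{b'}|X(t)|\,dt+Ca^{-4}\le Cb'\nu(b')+Ca^{-3}\le\frac{C}{\log a}.
\]
This completes the proof. \qed

\end{document}
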